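# Exact Conditions and Complexity for the Rank Resilience of Pattern Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an $n\times m$ pattern matrix whose entries are fixed zeros, generic numbers, or subject to arbitrary complex perturbations. The $k$-generic rank resilience problem asks whether some perturbation brings the rank down to $n-k$. Zhang, Xia and Wang gave an exact condition for $k=1$, with exponential verification cost, and left $k>1$ open. We give a polynomial-time condition for $k=1$ and a necessary and sufficient combinatorial condition for $k=2$. We prove that the case $k=2$ is NP-complete and that each fixed $k\ge3$ is equivalent to solving polynomial equations over $\mathbb C$. For patterns without fixed zeros, we give a necessary and sufficient condition for every $k$, verifiable in deterministic polynomial time when $k$ is fixed. Such an algorithm was previously known for $k\le3$.

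## 1. Introduction

Controllability, observability and related properties of a network are rank conditions on matrices with a known zero pattern [2]. A fault or an attack may change the weights of certain links, and one wants to know from the pattern alone how much rank can be lost. Zhang, Xia and Wang [1] formalized this as the *$k$-generic rank resilience problem* ($k$-GRR). Their main theorem [1, Theorem 3] settles $k=1$ by a search over $\binom m{n-1}$ column sets. For $k>1$, they proved a sufficient condition and a necessary condition, conjectured that the latter is exact, and posed the problem of finding an exact condition.

To see the difficulty, take $k=2$ and

$$
\mathcal M_1=\begin{bmatrix}?&*&*&*\\ *&?&*&*\\ *&*&?&*\\ *&*&*&?\end{bmatrix},\qquad
\mathcal M_2=\begin{bmatrix}?&*&*&*\\ *&?&*&*\\ *&*&?&*\\ *&*&*&*\end{bmatrix},
$$

where $*$ is generic and $?$ can be perturbed. The rank of $\mathcal M_1$ can be brought to $2$, although the sufficient condition of [1] fails. Any three rows of $\mathcal M_2$ can be brought to rank $2$, which is the necessary condition of [1] (see Example 2). But $\mathcal M_2$ itself cannot: it has $13$ generic entries, and the $4\times4$ matrices of rank at most $2$ form a variety of dimension $12$. So neither condition is exact, and the conjecture in [1, Remark 3] is false.

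Without fixed zeros, $k$-GRR is the generic low-rank matrix completion problem, which has a randomized test [3]. Bernstein [5] characterized completability to rank two. The closest deterministic result is due to Brakensiek, Dhar, Gao, Gopi and Larson [4], who gave exact conditions and a polynomial-time algorithm for $k\le3$. The more general algorithm of [6] was proved correct under a conjecture of Mason, which Tyomkyn has since disproved [7]. Hardness results for matrix completion, such as [8], prescribe special numerical entries and fix the rank rather than the rank loss.

The contributions of this paper are as follows. Firstly, we replace the exponential search for $k=1$ by at most $n$ maximum matchings (Section 3). Secondly, we give an exact condition for $k=2$ and arbitrary patterns (Section 4). Thirdly, we give an exact condition for every $k$ when there are no fixed zeros, which extends the algorithmic theorem of [4] from $k\le3$ to every fixed $k$ (Section 5.1). Finally, we determine the complexity of each fixed $k$ when zeros are allowed (Section 5.2).

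| Rank loss | No fixed zeros | Fixed zeros allowed |
|---|---|---|
| $k=1$ | polynomial [4] | **polynomial** (Theorem 1) |
| $k=2$ | polynomial [4] | **exact condition, NP-complete** (Theorems 2, 4) |
| $k=3$ | polynomial [4] | **equivalent to polynomial solvability** (Theorem 4) |
| fixed $k\ge4$ | **exact condition, polynomial** (Theorem 3) | **equivalent to polynomial solvability** (Theorem 4) |

Section 6 applies the results to structured systems, and Section 7 contains the longer proofs.

**Notations.** We write $\mathcal J_n=\{1,\dots,n\}$. The submatrix of $M$ with rows $S$ and columns $C$ is $M[S,C]$. Linear span is denoted by $\langle\cdot\rangle$. The generic rank $\operatorname{grank}$ of a $\{0,*\}$ pattern equals the size of a maximum matching in its bipartite graph [2].

## 2. Rank resilience and left null spaces

We use the terminology of [1]. Let $\mathcal M\in\{0,*,?\}^{n\times m}$ and $1\le k\le n\le m$. Let $\mathcal N_{*j}$ and $\mathcal N_{?j}$ be the sets of rows in which column $j$ has $*$ and $?$, respectively. Given values $x=(x_{ij})$ of the $*$ entries, a *completion* is obtained by assigning complex numbers to the $?$ entries.

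**Definition 1.** GLRM$(\mathcal M,k)$ is *completable* if every $x$ outside some proper algebraic variety has a completion of rank at most $n-k$. The $k$-GRR problem is to decide whether this holds.

The set of $x$ having such a completion is constructible. So completability is equivalent to this set being Zariski dense.

**Lemma 1.** *The values $x$ have a completion of rank at most $n-k$ if and only if there are vectors $\gamma_1,\dots,\gamma_n$ spanning $\mathbb C^k$ with*

$$
\sum_{i\in\mathcal N_{*j}}x_{ij}\gamma_i\in\langle\gamma_i:i\in\mathcal N_{?j}\rangle\qquad\text{for all }j\in\mathcal J_m. \tag{1}
$$

**Proof.** A completion $X$ has rank at most $n-k$ exactly when $\Gamma X=0$ for some $k\times n$ matrix $\Gamma=[\gamma_1,\dots,\gamma_n]$ of rank $k$. Column $j$ of this equation can be solved for its $?$ entries exactly when (1) holds. $\square$

## 3. A polynomial-time condition for completability of GLRM$(\mathcal M,1)$

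For $S\subseteq\mathcal J_n$, let $C(S)$ be the set of columns with no $?$ in the rows $S$. Define

$$
T(S)=\{i\in S:\ \operatorname{grank}\mathcal M[S\setminus\{i\},C(S)]=\operatorname{grank}\mathcal M[S,C(S)]\}.
$$

**Theorem 1.** *Start from $S=\mathcal J_n$ and replace $S$ by $T(S)$ until it stops changing. Then GLRM$(\mathcal M,1)$ is completable if and only if the final set is nonempty. This can be checked in $O(mn^{2.5})$ time.*

**Proof.** Choose $x$ so that all submatrices without $?$ entries attain their generic ranks. Then $T(S)$ is the union of the supports of the left null vectors of the submatrix indexed by $(S,C(S))$.

Suppose $q^\top X=0$ for a completion $X$ and some $q\ne0$. If $\operatorname{supp}q\subseteq S$, then $q_S$ is one of these null vectors, so $\operatorname{supp}q\subseteq T(S)$. Hence the final set is nonempty.

Conversely, suppose $T(S)=S\neq\emptyset$. A generic combination of these null vectors, extended by zeros, is a vector $q$ with support $S$. It annihilates the columns in $C(S)$. Every other column has a $?$ in a row $i$ with $q_i\ne0$, and this entry can be chosen so that $q$ annihilates that column too.

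Finally, $T(S)$ consists of the rows missed by some maximum matching. It is found by one maximum matching, in $O(mn^{1.5})$ time, and one alternating-path search. At most $n$ nonempty sets occur. $\square$

**Remark 1.** The iteration resembles the colour-change rule for strong structural controllability [11]. Decompositions of numerical partial matrices whose completions all have full rank appear in [9, 10].

## 4. The case $k=2$

For $k=1$, only the support of the null vector matters. For $k=2$, we also record which vectors $\gamma_i$ are parallel, and we order the parallel classes.

**Definition 2.** A *labeling* consists of a set $S\subseteq\mathcal J_n$ and a surjection $\ell:S\to\mathcal J_t$ with $t\ge2$. For each column $j$, put

$$
Q_j=\ell(\mathcal N_{?j}\cap S),\qquad R_j=\{i\in\mathcal N_{*j}\cap S:\ell(i)\notin Q_j\}.
$$

Let $e_i$ ($i\in S$) and $f_p$ ($p\in\mathcal J_t$) be the standard basis of $\mathbb Q^S\oplus\mathbb Q^t$. For $a,b\in S$ and a label $p\notin\{\ell(a),\ell(b)\}$, put

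$$
z(a,b;p)=e_a-e_b+f_{\max(\ell(a),p)}-f_{\max(\ell(b),p)}.
$$

**Definition 3.** A *selection* for a labeling is a list of vectors to which each column $j$ contributes as follows.

- **Type 0:** $|Q_j|\ge2$ or $R_j=\emptyset$. The column contributes nothing.
- **Type 1:** $Q_j=\{p\}$ and $R_j\ne\emptyset$. It contributes one vector $z(a,b;p)$, with distinct $a,b\in R_j$.
- **Type 2:** $Q_j=\emptyset$ and $|\ell(R_j)|\in\{1,2\}$. For each $p\in\ell(R_j)$, it contributes one vector $e_a-e_b$, with distinct $a,b\in R_j$ of label $p$.
- **Type 3:** $Q_j=\emptyset$ and $|\ell(R_j)|\ge3$. It contributes $z(a,b;\ell(c))$ and $z(a,c;\ell(b))$, where $a,b,c\in R_j$ have three different labels.

If the required rows do not exist, the labeling has no selection. The empty list counts as linearly independent.

**Theorem 2.** *For any $\mathcal M\in\{0,*,?\}^{n\times m}$, GLRM$(\mathcal M,2)$ is completable if and only if some labeling has a linearly independent selection.*

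The proof is in Section 7.1. The selected vectors have at most four nonzero entries, each equal to $\pm1$, so a given selection is easy to check. The use of an order was suggested by Bernstein's treatment of rank-two matrices through tree metrics [5].

**Example 1.** Replace the entries $(1,3)$ and $(2,1)$ of $\mathcal M_1$ by zeros. This is the pattern examined by symbolic computation in [1, Example 2]. With $S=\mathcal J_4$ and $\ell(i)=i$, all columns have type 1. Select

$$
\begin{aligned}
z(3,4;1)&=e_3-e_4+f_3-f_4,& z(1,3;2)&=e_1-e_3+f_2-f_3,\\
z(2,4;3)&=e_2-e_4+f_3-f_4,& z(1,2;4)&=e_1-e_2.
\end{aligned}
$$

Inspecting the coordinates $f_2,e_1,e_3,e_2$ in turn shows that these are independent. So the pattern is completable to rank $2$.

## 5. The case of arbitrary $k$

### 5.1 Patterns without fixed zeros

Let $E\subseteq\mathcal J_n\times\mathcal J_m$ be the set of $?$ cells, and put

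$$
r=m-n+k,\qquad \beta_k=4^kk^{2k^2}.
$$

**Definition 4.** A set $B$ of $kw$ cells is a *$k$-block of weight $w$* if

$$
D_B=\det[\gamma_i\otimes v_j]_{(i,j)\in B}
$$

is a nonzero polynomial in $\gamma_i\in\mathbb C^k$ and $v_j\in\mathbb C^w$. The block is *small* if it meets at most $\beta_k$ columns.

A block has at most $k$ cells in each column. Hence, up to renaming rows and columns, **the small $k$-blocks form a finite list that depends only on $k$**. The blocks of weight one are the sets of $k$ cells in distinct rows.

Our condition is a packing of small blocks. We will detect a packing without searching for it. Let $Z$ be a $k\times k$ matrix of indeterminates, and let $\Omega=\det(\partial/\partial Z_{pq})$ be Cayley's operator. For $\Gamma=[\gamma_1,\dots,\gamma_n]$, define

$$
\Phi(\Gamma)=\Bigg[\Omega^r\prod_{j=1}^m\det\Big(I_k+Z\sum_{i:(i,j)\in E}\gamma_i\gamma_i^\top\Big)\Bigg]_{Z=0}. \tag{2}
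$$

Put $\mu=4^{k^2\beta_k}$ and choose a prime $P$ with $\mu kmn<P\le2\mu kmn$. Number the entries of $\Gamma$ by $s=1,\dots,kn$. For integers $0\le a<P$ and $1\le y\le kmP$, let $\Gamma_{a,y}$ be the matrix whose $s$th entry is $y^{(a^s\bmod P)}$.

**Theorem 3 (Block packing principle).** *For $\mathcal M\in\{*,?\}^{n\times m}$ and any $k$, the following are equivalent.*

1. *GLRM$(\mathcal M,k)$ is completable.*
2. *$E$ contains small $k$-blocks of total weight $r$, no two of which meet the same column.*
3. *$\Phi(\Gamma_{a,y})\neq0$ for some $a,y$ in the above ranges.*

*Condition 3 can be checked deterministically in $f(k)(n+m)^{k^2+O(1)}$ bit operations, where $f(k)$ depends only on $k$.*

The proof is in Section 7.2. Different blocks may share rows. For these patterns, the sufficient condition of [1, Proposition 3] asks for $r$ columns with at least $k$ cells of $E$ each. This is the special case in which every block lies in one column.

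**Example 2.** For $\mathcal M_1$ and $k=2$, we have $r=2$. The blocks $\{(1,1),(2,2)\}$ and $\{(3,3),(4,4)\}$ prove completability, although no column has two $?$ entries. For three rows of $\mathcal M_2$ and $k=1$, we again have $r=2$, and two diagonal $?$ cells form a packing.

The *tensor matroid* $\mathrm T_{n,m}(k,r,0)$ of [4] is represented by the vectors $\gamma_i\otimes v_j$, with generic $\gamma_i\in\mathbb C^k$ and $v_j\in\mathbb C^r$. Here $r\le m$ is arbitrary. Its dual is the bipartite rigidity matroid with parameters $(n-k,m-r)$ [4, Theorem 1.1]. The next result is [4, Theorem 1.2] when $k\le3$.

**Corollary 1.** *For every fixed $k$, the rank functions of $\mathrm T_{n,m}(k,r,0)$ and its dual are computable in deterministic time polynomial in $n+m$.*

**Proof.** Section 7.2 shows that, for any $n$ and any $1\le r\le m$, condition 3 holds exactly when $E$ spans $\mathbb C^k\otimes\mathbb C^r$. Rank-one tensors span this space. So adding a cell in a new row and a new column raises the rank by one, unless the set already spans. The rank of $E$ is therefore $kr$ minus the least number of such additions needed to span. The dual rank formula gives the second assertion. $\square$

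**Remark 2.** The constant $f(k)$ is very large, so the randomized test of [3] remains preferable in practice.

### 5.2 Patterns with fixed zeros

Let HN denote the problem of deciding whether a finite system of polynomial equations with integer coefficients has a complex solution.

**Theorem 4.** *For patterns over $\{0,*,?\}$:*

1. *$2$-GRR is NP-complete.*
2. *For every fixed $k\ge3$, $k$-GRR and HN are equivalent under polynomial-time many-one reductions.*

The proof is in Section 7.3. Thus Theorem 2 cannot be made into a polynomial-time test unless P = NP. A condition for $k=3$ with efficiently checkable certificates, like those of Theorem 2, would place HN in NP.

## 6. Applications to structured systems

Consider $\dot x=Ax+Bu$ with $n$ states and $q$ inputs. Let $\mathcal M$ be the pattern of $[A,B]$, with $?$ at the entries that can be perturbed. The *geometric multiplicity of the zero uncontrollable mode* is $n-\operatorname{rank}[A,B]$. The link between this mode and $1$-GRR was made in [1, Proposition 6].

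**Proposition 1.** *Consider whether almost every realization can be perturbed so that this multiplicity is at least $k$. For $k=1$, this is decidable in $O((n+q)n^{2.5})$ time. For $k=2$, it is characterized by Theorem 2 and is NP-complete. For fixed $k\ge3$, it is equivalent to HN.*

**Proof.** The question is whether GLRM$(\mathcal M,k)$ is completable. Every instance of $k$-GRR arises by taking $A=0$ unperturbed. Apply Theorems 1, 2 and 4. $\square$

## 7. Proofs of Theorems 2, 3 and 4

We use a standard fact twice. A morphism from a smooth irreducible complex variety to an affine space has dense image if and only if its differential is surjective at some point.

### 7.1 Proof of Theorem 2

The first lemma lets us keep at most three rows in a column of type 3. A *circuit vector* of a subspace is a nonzero vector of minimal support.

**Lemma 2.** *Let $\gamma_i\in\mathbb C^2$, $i\in R$, be nonzero vectors with at least three different directions. Let $K=\{x\in\mathbb C^R:\sum_i x_i\gamma_i=0\}$. A quadratic form on $K$ that vanishes on all circuit vectors is zero.*

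**Proof.** Assume $\gamma_1,\gamma_2$ are not parallel. For $i\ne1,2$, let $\eta_i$ be a circuit vector supported in $\{1,2,i\}$. These vectors form a basis of $K$. It suffices to show that the polar form $\psi$ satisfies $\psi(\eta_i,\eta_h)=0$ for $i\ne h$.

Suppose the two supports share an index. The plane $\langle\eta_i,\eta_h\rangle$ consists of all vectors of $K$ supported in $\{1,2,i,h\}$. Those vanishing at the shared index form a line, which is therefore a third circuit direction. A binary quadratic form vanishing on three lines is zero.

Otherwise we may assume that the supports are $\{1,i\}$ and $\{2,h\}$. Take a circuit vector $\eta$ with support $\{1,2,g\}$, where $\gamma_g$ has a third direction. Rescale $\eta_i,\eta_h$ so that $\eta+\eta_i$ vanishes at $1$ and $\eta+\eta_h$ vanishes at $2$. Then $\eta$, $\eta+\eta_i$, $\eta+\eta_h$ and $\eta+\eta_i+\eta_h$ are circuit vectors. The second difference of the quadratic form at these four points is $2\psi(\eta_i,\eta_h)$, which is therefore zero. $\square$

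Next take variables $\lambda_i$ ($i\in S$) and $\theta_p$ ($p\in\mathcal J_t$). A *monomial* here means a product of integer powers of the $\lambda_i$ and of the differences $\theta_p-\theta_q$. Given a linear order $\sigma$ of the labels, define $\nu_\sigma$ additively on products by

$$
\nu_\sigma(\lambda_i)=e_i,\qquad \nu_\sigma(\pm(\theta_p-\theta_q))=f_p\quad\text{if }p\text{ comes after }q\text{ in }\sigma.
$$

**Lemma 3.** *For monomials $g_1,\dots,g_d$, the form $\bigwedge_s d\log g_s$ is nonzero if and only if the vectors $\nu_\sigma(g_s)$ are linearly independent for some $\sigma$.*

**Proof.** For $\sigma=(\sigma_1,\dots,\sigma_t)$, put $y_p=\theta_p-\theta_{\sigma_1}$ for $p\ne\sigma_1$. Express each $d\log g$ in terms of the $N=|S|+t-1$ independent forms $d\log\lambda_i$ and $d\log y_p$. Evaluate the coefficients at $y_{\sigma_h}=\rho^h$ and let $\rho\to\infty$. Since

$$
d\log(y_p-y_q)=\frac{y_p\,d\log y_p-y_q\,d\log y_q}{y_p-y_q},
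$$

the coefficient vector of $d\log g$ tends to $\nu_\sigma(g)$. This proves sufficiency.

For necessity, append monomials of the form $\lambda_i$ or $\theta_p-\theta_1$ until there are $N$ monomials with $\omega=\bigwedge_s d\log g_s\ne0$. Write $\omega_{pq}=d\log(\theta_p-\theta_q)$. The wedge of these forms around a cycle is zero. Hence $\omega$ is a linear combination, with constant coefficients, of the forms

$$
\omega_G=\bigwedge_{i\in S}d\log\lambda_i\wedge\bigwedge_{pq\in G}\omega_{pq},
$$

where $G$ runs over the spanning trees on $\mathcal J_t$.

We use the classical reduction of trees to paths. Root each tree at $1$. If a vertex $v$ has two children $p,q$, apply Arnold's identity [12]

$$
\omega_{vp}\wedge\omega_{vq}=\omega_{vp}\wedge\omega_{pq}+\omega_{pq}\wedge\omega_{vq}.
$$

Both resulting trees have a larger sum of depths, so the process terminates. It gives $\omega=\sum_G a_G\omega_G$, where each $G$ is a path starting at $1$.

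Choose a path $G_0$ with $a_{G_0}\ne0$, and let $\sigma$ be the order along it. The limiting coefficient of $\omega_G$ is $\pm1$ if the edges of $G$ have distinct later endpoints in $\sigma$, and is zero otherwise. Follow $G$ from vertex $1$, which is first in $\sigma$. Distinct later endpoints force each vertex to come after its predecessor, so $G=G_0$. The limiting coefficient of $\omega$ is thus $\pm a_{G_0}\ne0$. It is also the determinant of the $N$ vectors $\nu_\sigma(g_s)$, with the zero coordinate $f_1$ omitted. $\square$

**Proof of Theorem 2.**

*Step 1: equations.* After a change of basis, every spanning family in $\mathbb C^2$ has the form

$$
\gamma_i=\lambda_i(1,\theta_{\ell(i)})^\top\quad(i\in S),\qquad \gamma_i=0\quad(i\notin S)
$$

for some labeling. Here $\tau=(\lambda,\theta)$ lies in the open set $U$ on which all $\lambda_i\ne0$ and the $\theta_p$ are distinct. Condition (1) is automatic for type 0. For the other types it reads

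$$
\begin{aligned}
\text{type 1:}\quad&\sum_{i\in R_j}x_{ij}\lambda_i(\theta_{\ell(i)}-\theta_p)=0,\\
\text{type 2:}\quad&\sum_{i\in R_j,\ \ell(i)=p}x_{ij}\lambda_i=0\quad\text{for each }p\in\ell(R_j),\\
\text{type 3:}\quad&\sum_{i\in R_j}x_{ij}\gamma_i=0.
\end{aligned}
$$

Call the scalar equations $F_1=\dots=F_d=0$. For every $\tau\in U$, they are independent linear equations in $x$. Their solution set is therefore a vector bundle over $U$, so it is smooth and irreducible. There are finitely many labelings. By Lemma 1, completability holds exactly when one of these bundles has dense image in the space of $x$.

The tangent space of the bundle is given by $F_\tau\,\delta\tau+F_x\,\delta x=0$, and $F_x$ is surjective. So the tangent space projects onto the space of $\delta x$ exactly when $F_\tau$ is surjective. The image is thus dense exactly when, at some solution $(\tau,x)$,

$$
d_\tau F_1\wedge\dots\wedge d_\tau F_d\ne0. \tag{3}
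$$

*Step 2: reduction to pairs and triples.* Suppose (3) holds, and fix $\tau$. Group the variables $x_{ij}$ by scalar equation for types 1 and 2, and by column for type 3. The groups are disjoint. We modify them one at a time, preserving the equations and (3).

For types 1 and 2, the left side of (3) is linear in the group. The solutions of its equation are spanned by solutions with exactly two nonzero entries. So one such solution preserves (3).

For type 3, each coordinate of (3) is a quadratic form in the group. By Lemma 2, some circuit vector preserves (3). Its support cannot be a pair $a,b$ with a common label $p$: the two equations would become $(x_{aj}\lambda_a+x_{bj}\lambda_b)(1,\theta_p)=0$, whose differentials are proportional at a solution. So its support is a triple with distinct labels.

These pairs and triples are exactly the choices allowed in Definition 3.

*Step 3: passage to monomials.* Let $g_a,g_b$ be nowhere vanishing functions on $U$. At a zero of $F=x_ag_a+x_bg_b$,

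$$
d_\tau F=x_ag_a\,d\log(g_a/g_b).
$$

Hence a pair of type 2 contributes a nonzero multiple of $d\log(\lambda_a/\lambda_b)$ to (3). A pair of type 1 contributes a nonzero multiple of $d\log g(a,b;p)$, where

$$
g(a,b;p)=\frac{\lambda_a(\theta_{\ell(a)}-\theta_p)}{\lambda_b(\theta_{\ell(b)}-\theta_p)}.
$$

For a triple, multiply the vector equation by the invertible matrix with rows $(-\theta_{\ell(c)},1)$ and $(-\theta_{\ell(b)},1)$. At a solution, this changes (3) by a nonzero factor. The new equations have two terms each and contribute $g(a,b;\ell(c))$ and $g(a,c;\ell(b))$.

For every $\tau\in U$ and every allowed choice of pairs and triples, there is a solution $x$ with exactly those supports. Therefore (3) holds at some solution if and only if, for some choice, the logarithmic differentials of these monomials have nonzero wedge. By Lemma 3, this means that their vectors $\nu_\sigma$ are independent for some $\sigma$. Renumbering the labels in the order $\sigma$ preserves the types and turns these vectors into those of Definition 3. $\square$

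### 7.2 Proof of Theorem 3

Call $E$ *spanning* if the tensors $\gamma_i\otimes v_j$, $(i,j)\in E$, span $\mathbb C^k\otimes\mathbb C^r$ for some choice of vectors. Equivalently, $E$ contains a $k$-block of weight $r$. The first lemma is a form of the duality in [4].

**Lemma 4.** *If $\mathcal M$ has no fixed zeros and $r=m-n+k$, then GLRM$(\mathcal M,k)$ is completable if and only if $E$ is spanning.*

**Proof.** The matrices of rank $n-k$ form a smooth irreducible variety, dense among those of rank at most $n-k$. At such a matrix, let the rows of $\Gamma$ and of $V=[v_1,\dots,v_m]$ be bases of the left and right null spaces. The tangent space is the kernel of the surjection $\Delta\mapsto\Gamma\Delta V^\top$.

This kernel projects onto the $*$ coordinates exactly when it spans $\mathbb C^{n\times m}$ together with the matrices supported on $E$. That is, the matrices $\gamma_iv_j^\top$, $(i,j)\in E$, must span $\mathbb C^{k\times r}$. Every pair $\Gamma,V$ of full row rank occurs, and spanning forces full row rank. $\square$

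From now on, $n$ and $1\le r\le m$ are arbitrary. The idea is to regard $D_B$ as an invariant of $\mathrm{SL}_k$ and to express it through invariants of bounded degree. We use three published results.

- **First fundamental theorem** [13]. Every multilinear $\mathrm{SL}_k$-invariant of vectors in $\mathbb C^k$ is a linear combination of products of $k\times k$ determinants, each product using every vector once. In particular, it is zero unless $k$ divides the number of vectors.
- **Weyl's polarization theorem** [13]. Let $W$ be a complex representation. If the invariant ring of $W^{\oplus\dim W}$ is generated in degree at most $\beta$, then so is that of $W^{\oplus s}$ for every $s$.
- **Derksen's bound** [14]. Let $G\subseteq\mathbb C^t$ be a reductive group of dimension $d$, defined by polynomials of degree at most $h$. Suppose it acts on $L$ with finite kernel, through matrices with polynomial entries of degree at most $a$. Then $\mathbb C[L]^G$ is generated in degree at most $\max\{2,\frac38(\dim L)(h^{t-d}a^d)^2\}$.

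Let $W=\bigoplus_{p=0}^k\bigwedge^p\mathbb C^k$, and take $G=\mathrm{SL}_k$ and $L=W^{\oplus2^k}$. Then $t=k^2$, $d=k^2-1$, $h=a=k$ and $\dim L=4^k$. Consequently,

$$
\mathbb C[W^{\oplus s}]^{\mathrm{SL}_k}\text{ is generated in degree at most }\beta_k\text{ for every }s. \tag{4}
$$

Let $B$ be a set of $kw$ cells, and let $B^j$ be its part in column $j$. Let $H_B$ be the group of permutations of $B$ preserving every $B^j$. Assign a vector $u_e\in\mathbb C^k$ to each cell $e$, and put $D_B(u,v)=\det[u_e\otimes v_{j(e)}]_{e\in B}$, where $j(e)$ is the column of $e$. For a map $\pi:B\to\mathcal J_w$ whose fibres all have size $k$, define

$$
[\pi](u)=\prod_{p=1}^w\det[u_e]_{e\in\pi^{-1}(p)},\qquad
A_{B,\pi}(u)=\sum_{\sigma\in H_B}\operatorname{sgn}(\sigma)\,[\pi](u\circ\sigma).
$$

Cells are always listed in one fixed order. An argument $\Gamma$ in place of $u$ means $u_{(i,j)}=\gamma_i$. Call a function of $u$ *admissible* if it is multilinear, $\mathrm{SL}_k$-invariant, and alternating within each column.

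The next lemma is an instance of the determinantal description of quiver semi-invariants [15]. We give a direct proof.

**Lemma 5.** *For fixed $u$, the following are equivalent:*

- *(i) $D_B(u,v)\neq0$ for some $v$;*
- *(ii) some admissible function is nonzero at $u$;*
- *(iii) $A_{B,\pi}(u)\neq0$ for some $\pi$.*

**Proof.** The function $D_B(\cdot,v)$ is admissible, so (i) implies (ii).

By the first fundamental theorem, an admissible function has the form $g=\sum_\pi a_\pi[\pi]$. Antisymmetrizing gives $|H_B|\,g=\sum_\pi a_\pi A_{B,\pi}$. So (ii) implies (iii).

Given $\pi$, substitute $v_j=\sum_{e\in B^j}t_e\varepsilon_{\pi(e)}$, where $\varepsilon_1,\dots,\varepsilon_w$ is the standard basis of $\mathbb C^w$. The coefficient of $\prod_e t_e$ in $D_B(u,v)$ is

$$
\sum_{\sigma\in H_B}\det[u_e\otimes\varepsilon_{\pi(\sigma e)}]_e
=\sum_{\sigma\in H_B}\operatorname{sgn}(\sigma)\det[u_{\sigma^{-1}e}\otimes\varepsilon_{\pi(e)}]_e
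=\pm A_{B,\pi}(u).
$$

So (iii) implies (i). $\square$

**Lemma 6.** *Every $k$-block is a union of small $k$-blocks, no two of which meet the same column.*

**Proof.** Let $B$ be a block, with set of columns $J$. Fix $\Gamma,v$ with $D_B(\Gamma,v)\ne0$. Since $D_B(\cdot,v)$ is admissible, it is a multilinear invariant function of the elements

$$
\xi_j=\bigwedge_{e\in B^j}u_e,\qquad j\in J.
$$

Composing with the projections $W\to\bigwedge^{|B^j|}\mathbb C^k$ gives an invariant polynomial on $W^{\oplus J}$ of degree one in each summand.

The group preserves the degree in each summand, so the generators in (4) can be taken multihomogeneous. Our polynomial is therefore a linear combination of products $g_1\cdots g_s$ of the following kind. Each $g_b$ is a multilinear invariant of $(\xi_j)_{j\in J_b}$, the nonempty sets $J_b$ partition $J$, and $|J_b|\le\beta_k$.

One such product is nonzero at $\Gamma$. Let $B_b$ be the part of $B$ in its columns $J_b$. As a function of $(u_e)_{e\in B_b}$, the factor $g_b$ is admissible and nonzero at $\Gamma$. Hence $k$ divides $|B_b|$, and Lemma 5 shows that $B_b$ is a block. $\square$

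**Lemma 7.** *The polynomial (2) satisfies*

$$
\Phi(\Gamma)=\sum_{B\subseteq E,\ |B|=kr}\ \frac1{|H_B|}\sum_\pi A_{B,\pi}(\Gamma)^2. \tag{5}
$$

**Proof.** Let $\Gamma_S$ be the matrix with columns $\gamma_i$, $i\in S$. By Sylvester's determinant identity and expansion in principal minors, the $j$th factor in (2) equals

$$
\sum_{S\subseteq\{i:(i,j)\in E\}}\det(\Gamma_S^\top Z\Gamma_S).
$$

Only the terms of degree $kr$ in $Z$ contribute to $\Phi$. They are indexed by the sets $B\subseteq E$ of size $kr$. With $u_{(i,j)}=\gamma_i$, the term indexed by $B$ is

$$
\frac1{|H_B|}\sum_{\sigma,\sigma'\in H_B}\operatorname{sgn}(\sigma\sigma')\prod_{e\in B}u_{\sigma e}^\top Zu_{\sigma'e}. \tag{6}
$$

Direct differentiation gives

$$
\Omega\prod_{e=1}^k(a_e^\top Zb_e)=\det[a_1,\dots,a_k]\det[b_1,\dots,b_k].
$$

By the Leibniz rule, each application of $\Omega$ to a longer product removes $k$ of its linear factors in this way. Therefore

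$$
\Omega^r\prod_{e\in B}(a_e^\top Zb_e)=\sum_\pi[\pi](a)\,[\pi](b).
$$

Applying this to (6) proves (5). $\square$

**Proof of Theorem 3.** By Lemma 4, it suffices to show that conditions 2 and 3 are each equivalent to $E$ being spanning.

If $E$ is spanning, Lemma 6 gives condition 2. If condition 3 holds, some $A_{B,\pi}$ in (5) is nonzero, and $E$ is spanning by Lemma 5.

It remains to derive condition 3 from condition 2. We use the substitution method of Klivans and Spielman [16]. Let $B_1,B_2,\dots$ be the blocks, of which there are at most $m$. Regard $D_{B_b}$ as a polynomial in the $v_j$, and choose a nonzero coefficient $h_b(\Gamma)$. It has degree at most $k\beta_k<P$ and involves at most $k^2\beta_k$ variables. So it has at most $\mu$ monomials.

Fix one exponent vector $\alpha$ of $h_b$. Under $\Gamma=\Gamma_{a,y}$, another exponent vector $\alpha'$ gives the same power of $y$ only if

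$$
\sum_{s=1}^{kn}(\alpha_s-\alpha'_s)a^s\equiv0\pmod P.
$$

This is a nonzero polynomial congruence in $a$, with at most $kn$ solutions. Over all $b$ and $\alpha'$, at most $\mu kmn<P$ values of $a$ are excluded. For any other $a$, the product $\prod_bh_b(\Gamma_{a,y})$ is a nonzero polynomial in $y$ of degree at most $kr(P-1)<kmP$. So it is nonzero at some allowed $y$.

Fix this $\Gamma=\Gamma_{a,y}$. Let $w_b$ be the weight of $B_b$, and write $\mathbb C^r=\bigoplus_b\mathbb C^{w_b}$. For the columns of $B_b$, choose vectors $v_j\in\mathbb C^{w_b}$ with $D_{B_b}(\Gamma,v)\ne0$. These choices do not conflict, because the blocks share no column. For $B=\bigcup_bB_b$ we obtain

$$
D_B(\Gamma,v)=\pm\prod_bD_{B_b}(\Gamma,v)\ne0.
$$

By Lemma 5, some term of (5) is nonzero. Since $\Gamma$ is real, $\Phi(\Gamma)>0$.

For the running time, there are $kmP^2$ test matrices, with entries of $O(P\log(kmP))$ bits. Each determinant in (2) has degree at most one in each entry of $Z$. Hence every partial product, and every derivative of the full product, has at most $(m+1)^{k^2}$ coefficients. Their bit lengths are at most a function of $k$ times $(n+m)^{O(1)}$. Expanding the product and applying $\Omega$ a total of $r\le m$ times gives the stated bound. $\square$

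### 7.3 Proof of Theorem 4

Identify each row with its vector in Lemma 1. Consider a column with one $*$ in row $a$, with $?$ in a set $B$ of other rows, and with zeros elsewhere. When its $*$ entry is nonzero, it imposes exactly the constraint $a\in\langle B\rangle$. (If $a\in B$, the constraint is trivial and needs no column.) If $|B|=k$, imposing this constraint for every row $a$ forces $B$ to be a basis. A similar encoding relates index coding to matroid representation [17]. In both reductions below, we append zero columns if necessary to make $m\ge n$.

**The case $k=2$.** Membership in NP follows from Theorem 2. For hardness, we use the NP-complete problem of satisfying a CNF formula in which each clause has only positive or only negative literals [18, problem LO2].

Take rows $u,v$, forced to be a basis. For each variable $s$, take rows $p_s,q_s,w_s$ and impose

$$
p_s\in\langle u\rangle,\quad p_s\in\langle w_s\rangle,\quad q_s\in\langle v\rangle,\quad q_s\in\langle w_s\rangle.
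$$

These prevent $p_s$ and $q_s$ from both being nonzero. For each positive clause $C$, impose $u\in\langle p_s:s\in C\rangle$. For each negative clause $C$, impose $v\in\langle q_s:s\in C\rangle$.

Given a solution, declare $s$ true exactly when $p_s\ne0$. This satisfies every clause. Conversely, given a satisfying assignment, take $(p_s,q_s,w_s)=(u,0,u)$ for true variables and $(0,v,v)$ for false ones.

**Reduction from HN.** We use von Staudt's constructions for addition and multiplication. By introducing variables for intermediate results, write the system in polynomial time as equations $a+b=c$ and $ab=c$. The symbols $a,b,c$ belong to a set $\Sigma$ consisting of the variables and the constants $0,1$.

Let $k=3$, and take rows $X,Y,D$ and $P_{ab}$ for $a,b\in\Sigma$. Force each of

$$
\{X,Y,P_{ab}\},\qquad\{X,P_{00},P_{11}\},\qquad\{Y,P_{00},P_{11}\}
$$

to be a basis. For all $a,b\in\Sigma$, impose

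$$
P_{aa}\in\langle P_{00},P_{11}\rangle,\quad
P_{ab}\in\langle P_{aa},Y\rangle\cap\langle P_{bb},X\rangle,\quad
D\in\langle X,Y\rangle\cap\langle P_{00},P_{11}\rangle.
$$

For each equation $a+b=c$, impose $P_{ac}\in\langle P_{0b},D\rangle$. For each equation $ab=c$, impose $P_{ac}\in\langle P_{00},P_{1b}\rangle$.

In a solution, any three of $X,Y,P_{00},P_{11}$ are independent. After a change of basis and rescaling of the individual vectors,

$$
X=(1,0,0),\quad Y=(0,1,0),\quad P_{00}=(0,0,1),\quad P_{11}=(1,1,1),
$$

and every $P_{ab}$ has last coordinate $1$. The constraints then give $D\in\langle(1,1,0)\rangle$ and $P_{ab}=(\alpha_a,\alpha_b,1)$, for numbers $\alpha_a$ with $\alpha_0=0$ and $\alpha_1=1$. The last two kinds of constraint imply $\alpha_a+\alpha_b=\alpha_c$ and $\alpha_a\alpha_b=\alpha_c$, respectively. Conversely, a solution $\alpha$ of the system gives vectors satisfying all the constraints, by the same formulas with $D=(1,1,0)$.

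For $k>3$, append $k-3$ zero rows. This changes neither the ranks of the completions nor the target rank.

**Reduction to HN.** We follow Koiran's replacement of generic values by rapidly growing integers [20]. The values $x$ have a completion of rank at most $n-k$ exactly when some product of an $n\times(n-k)$ matrix and an $(n-k)\times m$ matrix has the prescribed $0$ and $*$ entries. This is an existential formula in $x$ of polynomial size.

By effective quantifier elimination [19] (see also [20]), an existential formula over $\mathbb C$ with integer coefficients is equivalent to a Boolean combination of integer polynomial equations of degree less than $\delta$, with coefficients less than $2^\delta$ in absolute value. Here $\delta=2^L$, and $L$ is a fixed polynomial in the size of the formula.

Number the $*$ entries and set $x_s=\zeta^{\delta^s}$, where $\zeta=2^{2\delta}$. The substitution $x_s=y^{\delta^s}$ turns a nonzero polynomial with the above bounds into a univariate polynomial with the same coefficients. Its roots have modulus at most $1+2^\delta<\zeta$. So no such polynomial vanishes at our point $x$, and the formula takes its generic truth value there. Finally, the numbers $x_s$ can be defined from $2$ by polynomially many squaring equations. Adding these equations gives an equivalent instance of HN. $\square$

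## 8. Conclusions

We have determined the complexity of $k$-GRR for every fixed $k$, both with and without fixed zeros. Arbitrary patterns have exact combinatorial conditions for $k\le2$ and can encode any polynomial system once $k\ge3$. Patterns without fixed zeros are governed, for each $k$, by a finite list of blocks.

The following questions are not settled here:

- What is the best bound in place of $\beta_k$, and which blocks are needed for $k=4$?
- Without fixed zeros, is there a deterministic polynomial-time test when $k$ is part of the input?
- Does Corollary 1 hold in positive characteristic, where the positivity argument based on (5) is unavailable?
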